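\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem{LEMME}{Lemma}
\newtheorem{REM}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Di}{\Delta_{\sigma,\infty}}
\newcommand{\Dg}{\Delta_{\sigma,\gamma}}
\newcommand{\Db}{\Delta_{b,q}}
\newcommand{\A}[1]{\textbf{(#1)}}

\title{Sharp Stability of Densities for Perturbed Diffusions\\ and Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the transition density of a non degenerate diffusion, with H\"older diffusion matrix and bounded drift, reacts to a perturbation of its coefficients. The logarithm of the ratio of the two densities equals an explicit singular integral of the perturbation, up to an error which is linear in two scale invariant norms. This gives a two-sided estimate and the optimal moduli of continuity: $\delta\log(1/\delta)$ for a perturbation of the diffusion matrix of uniform size $\delta$, and the exact modulus for a perturbation of the drift in any $L^q$, $1\le q\le\infty$. For Markov chains we bound the difference of the densities with the same moduli, assuming one derivative on the density of the innovations, and with the optimal polynomial decay.
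\end{abstract}

\section{Introduction}
\subsection{Setting.}
Fix $T>0$ and consider in $\R^d$, for $t\in[0,T]$, a diffusion and a perturbation of it:
\begin{equation}\label{SDE}
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t,\qquad
dX^{(\eps)}_t=b_\eps(t,X^{(\eps)}_t)dt+\sigma_\eps(t,X^{(\eps)}_t)dW_t .
\end{equation}
The coefficients are bounded and measurable. The matrices $a=\sigma\sigma^*$ and $a_\eps=\sigma_\eps\sigma_\eps^*$ are uniformly elliptic and H\"older continuous in space. For $h=T/N$, $t_k=kh$ and centered i.i.d.\ innovations $(\xi_k)$, we also consider the chain
\begin{equation}\label{CHAIN}
Y_{t_{k+1}}=Y_{t_k}+b(t_k,Y_{t_k})h+\sigma(t_k,Y_{t_k})\sqrt h\,\xi_{k+1},
\end{equation}
and the chain $Y^{(\eps)}$ built on $b_\eps,\sigma_\eps$. The transition densities of these four processes are denoted by $p,p_\eps,p^h,p^h_\eps$. Comparing them is the basic step in the study of misspecified models and of numerical schemes with rough coefficients.

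Set $p_c(\tau,z)=(c/2\pi\tau)^{d/2}\exp(-c|z|^2/2\tau)$, and let $|f|_\gamma=\|f\|_\infty+[f]_\gamma$ be the H\"older norm. Konakov, Kozhina and Menozzi \cite[Theorem 1]{KKM} proved that, for $q>d$,
\begin{equation}\label{OLD}
|p_\eps-p|(s,t,x,y)\le C\Big(\sup_u|(\sigma_\eps-\sigma)(u,\cdot)|_\gamma+\sup_u\|(b_\eps-b)(u,\cdot)\|_{L^q}\Big)p_c(t-s,y-x).
\end{equation}
Their Theorem 2 is an analogue for the chains. For non Gaussian innovations it asks for a density which decays, with five derivatives, at an order $M_0>2d+5+\gamma$, and it gives a bound which decays at the order $M_0-d-5-\gamma$.

The estimate \eqref{OLD} was extended to kinetic equations by Kozhina \cite{Koz} and to Lipschitz drifts by Bitter and Konakov \cite{BK}. Both works keep a H\"older type norm of $\sigma_\eps-\sigma$. Integrated distances are bounded in \cite{BRS,HRW} by quantities which involve derivatives of the diffusion matrices. The uniform norm appears in the recent work of Konakov, Kucher and Mammen \cite{KKuM}, who compare a chain with a diffusion. There it comes with a factor $\log(e(j-i))(t_j-t_i)^{(\gamma-1)/2}$, which is unbounded as $h\to0$. A logarithmic comparison with a spatially constant covariance can be found in \cite[Section 6]{LZ}.

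Three questions are left by \eqref{OLD}. Can the H\"older norm be replaced by the uniform norm? What happens for $q\le d$? Can the weight $p_c$, which is exponentially larger than $p$ in the tails, be replaced by a polynomial multiple of the densities themselves? We answer all three. The first answer is negative, and the only obstruction is a scalar singular integral of the perturbation, evaluated at the terminal point.

\subsection{Assumptions and Main Results.}
We say that \A{A} holds if the coefficients are measurable and satisfy the following conditions, which are those of \cite{KKM}.
\begin{trivlist}
\item[\A{A1}] \textbf{(Bounded drifts).} $|b|+|b_\eps|\le K$.
\item[\A{A2}] \textbf{(Ellipticity).} The spectra of $a$ and $a_\eps$ lie in $[\Lambda^{-1},\Lambda]$.
\item[\A{A3}] \textbf{(H\"older regularity in space).} $[\sigma(t,\cdot)]_\gamma+[\sigma_\eps(t,\cdot)]_\gamma\le\kappa$ for all $t$, where $\gamma\in(0,1]$.
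\end{trivlist}
The constants $C\ge1$ and $c\in(0,1]$ may change from line to line. They depend only on $d,T,K,\Lambda,\kappa,\gamma$, and on $q$ and the law of $\xi_1$ when these appear. They never depend on $\eps$ or $h$.

Put $\alpha=a_\eps-a$ and $\beta=b_\eps-b$. The remainder in our expansion is governed by
\[
\delta=\sup_u\|\alpha(u,\cdot)\|_\infty,\qquad
\mu=\sup_{u,\ z,\ r\le\sqrt T}\ r^{1-d}\int_{B(z,r)}|\beta(u,w)|dw,\qquad \Delta=\delta+\mu .
\]
For the diffusions, suprema in $u$ are essential suprema. The Morrey norm $\mu$ is dominated by each $L^q$ norm with $q\ge d$, and $\Delta\le C$.

Let $G_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. Set
\[
\Sigma(u,t,y)=\int_u^ta(v,y)dv,\qquad \tilde p(u,t,z,y)=G_{\Sigma(u,t,y)}(y-z).
\]
Writing $A:B=\mathrm{Tr}(AB^*)$, we define
\begin{equation}\label{DEFS}
\begin{split}
F(u,t,y)&=\int_{\R^d}\Big(\tfrac12\alpha(u,z):D_z^2+\beta(u,z)\cdot D_z\Big)\tilde p(u,t,z,y)\,dz,\\
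S(s,t,y)&=\int_s^tF(u,t,y)\,du .
\end{split}
\end{equation}
The last integral converges absolutely, see \eqref{CTRF}. The function $S$ is linear in $(\alpha,\beta)$ and does not involve the starting point. Finally, put $R=|y-x|/\sqrt{t-s}$.

\begin{THM}[Expansion of the Density Ratio]\label{MAIN}
Under \A{A}, for all $0\le s<t\le T$ and $x,y\in\R^d$,
\begin{align}
\Big|\log\frac{p_\eps}{p}(s,t,x,y)-S(s,t,y)\Big|&\le C\Delta\,(1+R^2),\label{LOG}\\
\big|(p_\eps-p)(s,t,x,y)-p(s,t,x,y)S(s,t,y)\big|&\le C\Delta\,p_c(t-s,y-x).\label{ADD}
\end{align}
\end{THM}

To compare with \eqref{OLD}, introduce
\[
\Di=\sup_u\|(\sigma_\eps-\sigma)(u,\cdot)\|_\infty,\quad \Dg=\sup_u|(\sigma_\eps-\sigma)(u,\cdot)|_\gamma,\quad \Db=\sup_u\|\beta(u,\cdot)\|_{L^q},
\]
and, with the convention that both quantities vanish with the perturbation,
\[
\mathcal M_\sigma=\Di\log\Big(e+\frac{\Dg}{\Di}\Big),\qquad
\omega_q(r)=\begin{cases}r,&d<q\le\infty,\\ r\log(e+1/r),&q=d,\\ r^{q/d},&1\le q<d.\end{cases}
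\]
We have both $\mathcal M_\sigma\le2\Dg$ and $\mathcal M_\sigma\le C\Di\log(e+1/\Di)$. Hence the next statement contains \eqref{OLD}.

\begin{COR}[Stability for Diffusions]\label{STAB}
Assume \A{A}, fix a sufficiently small $c$, and set
\[
\mathcal E=\sup_{s,t,x,y}\frac{|\log(p_\eps/p)(s,t,x,y)|}{1+R^2},\qquad
\mathcal E'=\sup_{s,t,x,y}\frac{|p_\eps-p|(s,t,x,y)}{p_c(t-s,y-x)}.
\]
\begin{enumerate}
\item[(a)] For every $q\in[1,\infty]$, $\ \mathcal E+\mathcal E'\le C\big(\mathcal M_\sigma+\omega_q(\Db)\big)$. If $d=1$ and $a,a_\eps$ do not depend on time, $\mathcal M_\sigma$ can be replaced by $\delta$.
\item[(b)] The quantities $\mathcal E+\mu$, $\mathcal E'+\mu$ and $\Delta+\|S\|_\infty$ are comparable. In particular, when $b_\eps=b$,
\[
C^{-1}(\delta+\|S\|_\infty)\le\mathcal E,\ \mathcal E'\le C(\delta+\|S\|_\infty).
\]
\end{enumerate}
\end{COR}

Part (b) gives the exact order of the error for each individual perturbation of the diffusion matrix. The worst case bounds of part (a) are attained near Brownian motion.

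\begin{THM}[Optimality]\label{OPT}
Let $T=1$, $\sigma=I$, $b=0$. For all small $r>0$ there are perturbations of each of the following kinds. They satisfy \A{A} with $\gamma=1$ and constants independent of $r$.
\begin{enumerate}
\item[(i)] $b_\eps=0$, $\Di\le Cr$, and
\[
|p_\eps-p|(0,1,0,0)\ge c\,r\log(1/r),\qquad \|(p_\eps-p)(0,1,0,\cdot)\|_{L^1}\ge c\,r\sqrt{\log(1/r)}.
\]
\item[(ii)] If $d\ge2$: $b_\eps=0$, $\sigma_\eps$ does not depend on time, $\Di\le Cr$, and $|p_\eps-p|(0,1,0,0)\ge c\,r\log(1/r)$.
\item[(iii)] For any given $q\in[1,\infty]$: $\sigma_\eps=I$, $\Db\le Cr$, and $|p_\eps-p|(0,1,0,0)\ge c\,\omega_q(r)$.
\end{enumerate}
\end{THM}
The factor $1+R^2$ in \eqref{LOG} is also optimal, as the pair $a=I$, $a_\eps=(1+r)I$ shows.

For the chains we use one of two conditions on the innovations.
\begin{trivlist}
\item[\A{I$_G$}] $\xi_1$ is a standard Gaussian vector. We then set $\chi(\tau,z)=p_c(\tau,z)$.
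\item[\A{I$_M$}] For a real $M>d+2$, the centered vector $\xi_1$ has a $C^1$ density $f$ such that
\[
f(z)+(1+|z|)|Df(z)|\le C(1+|z|)^{-M}.
\]
We then set $\chi(\tau,z)=\tau^{-d/2}(1+|z|/\sqrt\tau)^{-M}$.
\end{trivlist}

\begin{THM}[Stability for Markov Chains]\label{MC}
Assume \A{A} and either \A{I$_G$} or \A{I$_M$}. For $q\in[1,\infty]$, $0\le i<j\le N$ and $x,y\in\R^d$,
\begin{multline*}
|p^h_\eps-p^h|(t_i,t_j,x,y)\le C\Big\{\Di\log\Big(e+(j-i)\wedge\frac{\Dg}{\Di}\Big)\\
+\omega_q(\Db)+\sqrt h\,|\beta(t_i,x)|\Big\}\chi(t_j-t_i,y-x).
\end{multline*}
\end{THM}

\begin{REM}[On the Bound for the Chains]\rm
The assumption of \cite{KKM} with exponent $M_0$ implies \A{I$_{M_0-1}$}, so the decay improves from $M_0-d-5-\gamma$ to $M_0-1$. This cannot be improved further. Take $f(z)$ proportional to $(1+|z|^2)^{-M_0/2}(2+\cos z_1)$, $\sigma=I$, $\sigma_\eps=(1+r)I$, no drift and $j=i+1$. Differentiating at $r=0$ produces $d\,f(z)+z\cdot Df(z)$, which is not $o(|z|^{1-M_0})$.

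The term $\sqrt h|\beta(t_i,x)|$ cannot be dropped when $q<\infty$. If $\beta=e_1\I_{B(x,r)}$, then $\Db\to0$ as $r\to0$, while the one-step densities from $x$ differ by the fixed shift $he_1$. The case $q<\infty$ of \cite[Theorem 2]{KKM}, whose proof is detailed for $q=\infty$, therefore needs this term as well.

We do not claim an analogue of \eqref{LOG} for the chains, whose densities may vanish under \A{I$_M$}.
\end{REM}

\subsection{On Some Applications.}
\subsubsection{Option Prices with Irregular Pay-offs.}
By \eqref{ADD}, Lemma \ref{L2} below and the Cauchy--Schwarz inequality, every measurable $g$ satisfies
\[
\Big|\int g(y)(p_\eps-p)(s,t,x,y)dy\Big|\le C\Big(\delta\sqrt{\log(e+1/\delta)}+\mu\Big)\Big(\int g(y)^2p_c(t-s,y-x)dy\Big)^{1/2}.
\]
The square root of the logarithm is optimal by Theorem \ref{OPT}(i). It can be removed when $\alpha$ does not depend on time.

\subsubsection{Mollified Coefficients.}
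Let $b$ also be $\gamma$-H\"older in space. Take $b_\eps=b*\rho_\eps$ and $\sigma_\eps=\sigma*\rho_\eps$, where $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, $\rho$ is an even compactly supported probability density, and $\eps$ is small. The bound given in \cite{KKM}, and used in \cite{KMe} for the Euler scheme, is $C_\eta\eps^{\gamma-\eta}$ for $\eta>0$. Theorem \ref{MAIN} removes the loss entirely:
\[
|\log(p_\eps/p)|\le C\eps^\gamma(1+R^2).
\]
Indeed $\delta+\|\beta\|_\infty\le C\eps^\gamma$. By \eqref{CTRF}, the drift and the lags $\tau=t-u\le\eps^2$ contribute $O(\eps^\gamma)$ to $S$. Since $a*\rho_\eps-a_\eps$ is a covariance matrix of size $O(\eps^{2\gamma})$, the lags $\tau>\eps^2$ give, with $G=G_{\Sigma(u,t,y)}$,
\[
\tfrac12\int(a(u,z)-a(u,y)):(\rho_\eps*D^2G-D^2G)(y-z)dz+O(\eps^{2\gamma}/\tau)=O(\eps^2\tau^{\gamma/2-2}+\eps^{2\gamma}/\tau).
\]
The integral of this bound over $(\eps^2,T)$ is $O(\eps^\gamma)$.

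\subsubsection{Drifts with Linear Growth.}
Add to both drifts a field $b_0$, smooth in space with bounded derivatives of positive order and with $b_0(\cdot,0)$ bounded. Up to a bounded term, any Lipschitz drift as in \cite{BK} has this form. Let $\Phi_t$ be the flow of $b_0$ started at time $0$, and $\Psi_t=\Phi_t^{-1}$. By It\^o's formula, $\Psi_t(X_t)$ has the coefficients
\[
(D\Psi_t\,\sigma)\circ\Phi_t\quad\text{and}\quad(D\Psi_t\,b+\tfrac12a:D^2\Psi_t)\circ\Phi_t,
\]
which satisfy \A{A}. The same holds for $\Psi_t(X^{(\eps)}_t)$, and the ratio $p_\eps/p$ is invariant under this change of variables. The new difference of drifts is the sum of a bounded field of $L^q$ norm $O(\Db)$ and a field of uniform norm $O(\Di)$. Since $S$ is linear and $\mu$ is a norm, the bound on $\mathcal E$ by $\mathcal M_\sigma+\omega_q(\Db)$ persists, with $R=|y-\Phi_t\Psi_s(x)|/\sqrt{t-s}$.

\medskip
Section \ref{SEC2} collects the parametrix representations. Section \ref{SEC3} contains the proofs. We first obtain \eqref{ADD}, which gives \eqref{LOG} for bounded $R$. A bisection argument along the bridges of the diffusion then carries \eqref{LOG} to all $R$. The examples and the chains come last.

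\section{Parametrix Representation of the Densities}\label{SEC2}
\subsection{Parametrix for Diffusions}
If the spectra of $\Sigma,\Sigma'$ lie in $[\tau/\Lambda,\Lambda\tau]$ and $l\le4$, direct differentiation gives
\begin{equation}\label{GAUSS}
|D^lG_\Sigma|\le C\tau^{-l/2}p_c(\tau,\cdot),\qquad
|D^l(G_\Sigma-G_{\Sigma'})|\le C\frac{|\Sigma-\Sigma'|}{\tau}\,\tau^{-l/2}p_c(\tau,\cdot).
\end{equation}
Following McKean and Singer \cite{MS}, set
\begin{gather*}
H(u,t,z,y)=\Big(\tfrac12(a(u,z)-a(u,y)):D_z^2+b(u,z)\cdot D_z\Big)\tilde p(u,t,z,y),\\
f\otimes g(s,t,x,y)=\int_s^t\!\!\int f(s,u,x,z)g(u,t,z,y)\,dz\,du .
\end{gather*}
Define $\tilde p_\eps,H_\eps$ in the same way. Then $|H|+|H_\eps|\le C(t-u)^{\gamma/2-1}p_c(t-u,y-z)$. When its arguments are omitted, $p_c$ stands for $p_c(t-s,y-x)$.

We use the following known result. See \cite[Proposition 1]{KKM} for the expansion and \cite[Theorem 1.2]{MPZ} for the continuity and the two-sided bound.

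\begin{PROP}\label{KNOWN}
Under \A{A}, $p$ is continuous in $(x,y)$, satisfies the Chapman--Kolmogorov equation, and
\[
p=\tilde p+p\otimes H,\qquad C^{-1}p_{1/c}\le p\le Cp_c,\qquad |p-\tilde p|\le C(t-s)^{\gamma/2}p_c .
\]
The same holds for $p_\eps$.
\end{PROP}

We have $|z-x|^2/(u-s)+|y-z|^2/(t-u)\ge R^2$. Hence, with $m=(s+t)/2$,
\begin{equation}\label{SPLIT}
p_c(u-s,z-x)p_c(t-u,y-z)\le Cp_{c/2}(t-s,y-x)\times
\begin{cases}p_{c/2}(u-s,z-x),&u\le m,\\ p_{c/2}(t-u,y-z),&u\ge m.\end{cases}
\end{equation}

\begin{LEMME}[H\"older Continuity]\label{HOLD}
Let $(s+t)/2\le u\le t$ and $\varrho=(|y-z|+\sqrt{t-u})/\sqrt{t-s}$. Then
\[
|p(s,u,x,z)-p(s,t,x,y)|\le C\varrho^{\gamma/2}(t-s)^{-d/2}.
\]
The same bound holds for $|p(s,t,x',y)-p(s,t,x,y)|$ with $\varrho=|x-x'|/\sqrt{t-s}$.
\end{LEMME}
\begin{proof}
We may assume $0<\varrho<1/2$. Put $\tau=\varrho(t-s)$, so that $t-u\le\varrho\tau$. By the Chapman--Kolmogorov equation at time $t-\tau$, the first difference is at most
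\[
C(t-s)^{-d/2}\|p(t-\tau,u,\cdot,z)-p(t-\tau,t,\cdot,y)\|_{L^1}.
\]
Replacing $p$ by $\tilde p$ and using \eqref{GAUSS}, we bound this norm by
\[
C\big(\tau^{\gamma/2}+|y-z|^\gamma+(t-u)/\tau+|y-z|/\sqrt\tau\big)\le C\varrho^{\gamma/2}.
\]
For the second difference, split at time $s+\tau$. The corresponding norm is at most $C(\tau^{\gamma/2}+|x-x'|/\sqrt\tau)$.
\end{proof}

\subsection{Parametrix for Markov Chains}\label{SEC22}
We divide the space variable by $\sqrt h$. The coefficients become
\[
\sigma_k(z)=\sigma(t_k,\sqrt hz),\qquad v_k(z)=\sqrt h\,b(t_k,\sqrt hz),
\]
and the density becomes $P(i,j,x,y)=h^{d/2}p^h(t_i,t_j,\sqrt hx,\sqrt hy)$. Let $f_\sigma$ be the density of $\sigma\xi_1$. For $k<j$ and $w=y-z$, put
\[
g=f_{\sigma_{k+1}(y)}*\dots*f_{\sigma_{j-1}(y)},\qquad \bar g=f_{\sigma_k(z)}*g,\qquad \nu=f_{\sigma_k(z)}-f_{\sigma_k(y)},
\]
where $g$ is the Dirac mass at $0$ if $j=k+1$. The frozen density and the kernel are
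\begin{equation}\label{HH}
\tilde P(k,j,z,y)=f_{\sigma_k(y)}*g(w),\qquad H^h(k,j,z,y)=\bar g(w-v_k(z))-\bar g(w)+\nu*g(w).
\end{equation}
As in \cite{KM}, telescoping the expectations of $\tilde P(k,j,\cdot,y)$ along the chain gives
\begin{equation}\label{PARH}
P(i,j,x,y)=(\tilde P+H^h)(i,j,x,y)+\sum_{i<k<j}\int P(i,k,x,z)H^h(k,j,z,y)dz .
\end{equation}
The objects attached to $Y^{(\eps)}$ carry an index $\eps$.

\section{Stability of the Densities}\label{SEC3}
\subsection{Stability for Diffusions: Proof of the Additive Expansion}
Set $\mathfrak b(\tau)=1\wedge(\Db\tau^{-d/2q})$. Covering $\R^d$ by balls of radius $\sqrt\tau$, and using H\"older's inequality, we get for $\tau\le T$
\begin{equation}\label{MOR}
\int p_c(\tau,z-w)|\beta(u,w)|dw\le C\min\big(\mu\tau^{-1/2},\mathfrak b(\tau)\big).
\end{equation}
We also record the elementary bounds
\begin{equation}\label{ELEM}
\int_0^T\mathfrak b(\tau)\frac{d\tau}{\sqrt\tau}\le C\omega_q(\Db),\qquad
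\int_0^T(A\wedge B\tau^{\gamma/2})\frac{d\tau}\tau\le CA\log\Big(e+\frac BA\Big).
\end{equation}
Since $\int D_z^2\tilde p\,dz=0$, we have $F(u,t,y)=\int J(u,t,z,y)dz$, where, with $\tau=t-u$,
\begin{equation}\label{CTRJ}
\begin{split}
J(u,t,z,y)&=\Big(\tfrac12(\alpha(u,z)-\alpha(u,y)):D^2_z+\beta(u,z)\cdot D_z\Big)\tilde p(u,t,z,y),\\
|J(u,t,z,y)|&\le C\Big(\frac\delta\tau+\frac{|\beta(u,z)|}{\sqrt\tau}\Big)p_c(\tau,y-z).
\end{split}
\end{equation}
Write $F=F^\alpha+F^\beta$ and $S=S^\alpha+S^\beta$ according to \eqref{DEFS}. As $[\alpha(u,\cdot)]_\gamma\le C\Dg\le C$,
\begin{equation}\label{CTRF}
|F^\alpha(u,t,y)|\le \frac C\tau\min\big(\delta,\Dg\tau^{\gamma/2}\big),\qquad
|F^\beta(u,t,y)|\le C\min\Big(\frac\mu\tau,\frac{\mathfrak b(\tau)}{\sqrt\tau}\Big).
\end{equation}
In particular $|F|\le C\min(\Delta,\tau^{\gamma/2})/\tau$, and $|S|\le C\Delta\log(e+1/\Delta)$. The first point is that this logarithm disappears on average.

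\begin{LEMME}[Quadratic Controls of $S$]\label{L2}
Fix $c\in(0,1]$. For $\tau=t-s$ and $w\in\R^d$,
\begin{align}
\int_s^t\!\!\int S(s,u,y)^2p_c(\tau,y-w)\,dy\,du&\le C\Delta^2\tau,\label{L2A}\\
\int S(s,t,y)^2p_c(\tau,y-w)\,dy&\le C\big(\delta^2\log(e+1/\delta)+\mu^2\big).\label{L2B}
\end{align}
If $\alpha$ does not depend on time, the logarithm in \eqref{L2B} can be omitted.
\end{LEMME}
\begin{proof}
It suffices to bound the averages of $S^2$ over cubes $Q_0$ of side $\sqrt\tau$.

\emph{Drift part.} For $u\le t$ we have $|S^\beta(s,u,\cdot)|\le C\int_0^{u-s}v^{-1/2}\phi_v\,dv$, where $\phi_v=p_c(v,\cdot)*|\beta(u-v,\cdot)|$. By \eqref{MOR}, $\phi_v\le C\mu v^{-1/2}$. By Fubini's theorem, the average of $\phi_v$ over $Q_0$ is at most $C\mu\tau^{-1/2}$. Expand the square, and use the first bound for the larger time variable and the second for the smaller one. The average of $S^\beta(s,u,\cdot)^2$ is then at most
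\[
C\mu^2\tau^{-1/2}\int_0^\tau v^{-1/2}\log(\tau/v)dv\le C\mu^2 .
\]

\emph{Diffusion part, frozen kernels.} By \eqref{CTRF}, the lags smaller than $\tau_0=\delta^{2/\gamma}$ contribute $O(\delta)$ to $S^\alpha$, and we discard them. For a cube $Q$, let $\|\cdot\|_Q$ be the $L^2$ norm for the uniform probability on $[s,t]\times Q$ when proving \eqref{L2A}, and on $\{t\}\times Q$ when proving \eqref{L2B}. Set $\mathcal N=1$ in the first case, and also when $\alpha$ does not depend on time. Otherwise set $\mathcal N=\sqrt{\log(e+1/\delta)}$.

Let $k^z_{v,u}=\frac12D^2G_{\Sigma(v,u,z)}$. Let $k$ be either $k^z$, with $A=1$, or $k^z-k^{z'}$, with $A=|z-z'|^\gamma$. In both cases
\[
|k_{v,u}|\le\frac{CA}{u-v}p_c(u-v,\cdot),\qquad |\hat k_{v,u}(\xi)|\le CA|\xi|^2e^{-c(u-v)|\xi|^2}.
\]
Put $T_k\alpha(u,y)=\int_{s\le v\le u-\tau_0}\int k_{v,u}(y-y'):\alpha(v,y')dy'dv$. We claim that, for a cube $Q$ of side $r\le\sqrt\tau$,
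\begin{equation}\label{CLAIM}
\|T_k\alpha\|_Q\le CA\delta\big(\mathcal N+\log(\tau/r^2)\big).
\end{equation}
On $Q$, the part of $\alpha$ outside the concentric cube $3Q$ contributes at most
\[
CA\delta\int_0^\tau e^{-cr^2/v}\frac{dv}v\le CA\delta\big(1+\log(\tau/r^2)\big).
\]
For $\alpha_1=\alpha\I_{3Q}$ we use Plancherel's identity and
\[
|\widehat{T_k\alpha_1}(u,\xi)|\le CA\int_{s\le v\le u-\tau_0}|\xi|^2e^{-c(u-v)|\xi|^2}|\hat\alpha_1(v,\xi)|dv .
\]
The time kernel has mass at most $1/c$. Young's inequality in time thus gives \eqref{CLAIM} in the case \eqref{L2A}. If $\alpha$ does not depend on time, the right-hand side is at most $CA|\hat\alpha_1(\xi)|$, which gives \eqref{CLAIM} again. In the remaining case, the Cauchy--Schwarz inequality bounds its square at $u=t$ by
\[
CA^2\int_{s\le v\le t-\tau_0}|\hat\alpha_1(v,\xi)|^2\frac{dv}{t-v}.
\]
The integral of this in $\xi$ is at most $CA^2\delta^2r^d\log(e+1/\delta)$. The claim is proved.

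\emph{Diffusion part, conclusion.} The truncated $S^\alpha(s,u,y)$ equals $T_{k^y}\alpha(u,y)$. For $y\in Q_0$, let $z_n(y)$ be the center of the dyadic subcube of $Q_0$ of generation $n$ containing $y$. Then
\[
k^y=k^{z_0}+\sum_{n\ge1}\big(k^{z_n(y)}-k^{z_{n-1}(y)}\big).
\]
On each cube of generation $n$, the $n$-th term is a fixed kernel with $A\le C2^{-n\gamma}$. By \eqref{CLAIM} and Minkowski's inequality,
\[
\|S^\alpha\|_{Q_0}\le C\delta\sum_{n\ge0}2^{-n\gamma}(\mathcal N+n)\le C\delta\mathcal N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{ADD}]
Let $U=p_\eps-p-pS$. Subtracting the two parametrix identities gives
\begin{equation}\label{DEC}
U=(\tilde p_\eps-\tilde p)+p\otimes(H_\eps-H-J)+(p\otimes J-pS)+(pS)\otimes H_\eps+U\otimes H_\eps .
\end{equation}
We show that each of the first four terms is at most $C\Delta p_c$ in modulus. Let $m=(s+t)/2$.

\emph{First and second terms.} By \eqref{GAUSS}, $|\tilde p_\eps-\tilde p|\le C\delta p_c$. Moreover
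\[
H_\eps-H-J=\Big(\tfrac12(a_\eps(u,z)-a_\eps(u,y)):D_z^2+b_\eps(u,z)\cdot D_z\Big)(\tilde p_\eps-\tilde p).
\]
This is bounded by $C\delta(t-u)^{\gamma/2-1}p_c(t-u,y-z)$, which is enough.

\emph{Third term.} It equals
\[
\int_s^t\!\!\int\big(p(s,u,x,z)-p(s,t,x,y)\big)J(u,t,z,y)\,dz\,du .
\]
For $u\le m$ we bound the two densities separately. By \eqref{SPLIT}, \eqref{MOR} and \eqref{CTRJ}, the inner integral is at most $C\Delta((t-s)(u-s))^{-1/2}p_c$. For $u\ge m$, the geometric mean of Lemma \ref{HOLD} and of the Gaussian upper bounds gives
\begin{multline*}
|p(s,u,x,z)-p(s,t,x,y)|\\
\le C\Big(\frac{t-u}{t-s}\Big)^{\gamma/8}\Big(1+\frac{|y-z|}{\sqrt{t-u}}\Big)\big(p_c(u-s,z-x)+p_c(t-s,y-x)\big).
\end{multline*}
The middle factor is absorbed by the Gaussian factor of $J$. The same three inequalities then bound the inner integral by $C\Delta(t-u)^{\gamma/8-1}(t-s)^{-\gamma/8}p_c$. Integrating in $u$ gives $C\Delta p_c$.

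\emph{Fourth term.} By \eqref{SPLIT} it is at most $Cp_c\,(I_1+I_2)$, where
\begin{align*}
I_1&=(t-s)^{\gamma/2-1}\int_s^m\!\!\int|S(s,u,z)|p_c(u-s,z-x)\,dz\,du,\\
I_2&=\int_m^t(t-u)^{\gamma/2-1}\int|S(s,u,z)|p_c(t-u,y-z)\,dz\,du .
\end{align*}
Let $\tau_n=2^{-n}(t-s)$, $n\ge1$. By \eqref{L2A} on $[s,s+\tau_n]$, the range $u-s\in[\tau_n/2,\tau_n]$ contributes at most $C\Delta\tau_n$ to the double integral in $I_1$. Hence $I_1\le C\Delta$. If $t-u\in[\tau_n/2,\tau_n]$, then \eqref{CTRF} gives
\[
|S(s,u,z)|\le|S(t-2\tau_n,u,z)|+C\Delta n .
\]
By \eqref{L2A} on $[t-2\tau_n,t]$, we obtain $I_2\le C\Delta\sum_nn\tau_n^{\gamma/2}\le C\Delta$.

Thus $|U|\le C\Delta p_c+|U|\otimes|H_\eps|$, and we know a priori that $|U|\le Cp_c$. For $c$ small enough, the $n$-fold convolution of $p_c$ with $|H_\eps|$ is at most $C^np_c/\Gamma(1+n\gamma/2)$. Iterating the inequality proves \eqref{ADD}.
\end{proof}

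On a region $R\le R_0$, the ratio $p_\eps/p$ is bounded above and below, and \eqref{ADD} reads $p_\eps/p=1+S+O(\Delta)$. Since $S^2\le C\Delta^2\log^2(e+1/\Delta)\le C\Delta$, we deduce
\begin{equation}\label{DIAG}
|\log(p_\eps/p)-S|\le C(R_0)\Delta\qquad\text{whenever }R\le R_0 .
\end{equation}

\subsection{From the Diagonal to the Tails: Proof of Theorem \ref{MAIN}}
We now work with the logarithm of the density, a point of view which goes back to Fleming and Sheu, see \cite{Sheu}. Write $\theta=(s,t,x,y)$. By Proposition \ref{KNOWN} there are constants $\ell_0,c_*,C_*>0$ such that
\[
\ell(\theta):=\ell_0-\log\big((t-s)^{d/2}p(\theta)\big)\quad\text{satisfies}\quad c_*(1+R^2)\le\ell\le C_*(1+R^2).
\]
Given $m\in(s,t)$, let $Z$ be the position of the bridge at time $m$. Its density is
\[
\varpi(z)=p(s,m,x,z)\,p(m,t,z,y)/p(\theta).
\]
Put $\theta'=(s,m,x,Z)$ and $\theta''=(m,t,Z,y)$, and denote by $R',R''$ the corresponding values of $R$. The four lemmas of this subsection also hold, with the same proofs, for $p_\eps$ and its bridges.

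\begin{LEMME}[Almost Additivity]\label{COST}
Uniformly in $m\in(s,t)$,
\[
\E[\ell(\theta')+\ell(\theta'')]\le\ell(\theta)+C_1\log(2+R).
\]
\end{LEMME}
\begin{proof}
Let $\Xi(z)$ be the value of $\ell(\theta')+\ell(\theta'')$ when $Z=z$. Set $\tau=(m-s)(t-m)/(t-s)$ and $\bar z=x+\frac{m-s}{t-s}(y-x)$. Then
\[
\varpi(z)=\tau^{-d/2}e^{\ell_0+\ell(\theta)-\Xi(z)},\qquad \Xi(z)\ge c_*|z-\bar z|^2/\tau .
\]
For $\lambda\in(0,1/2]$ it follows that $\E e^{(1-\lambda)\Xi(Z)}\le Ce^{\ell(\theta)}\lambda^{-d/2}$. Jensen's inequality yields
\[
(1-\lambda)\E\,\Xi(Z)\le\ell(\theta)+C+\tfrac d2\log(1/\lambda).
\]
It remains to take $\lambda=1/(2+\ell(\theta))$.
\end{proof}

The next proof is a version of the hole-filling argument of elliptic regularity theory.

\begin{LEMME}[Regularity of $\log p$]\label{LOGH}
There is $\eta\in(0,\gamma/2]$ such that, for $|v|\le\sqrt{t-s}$,
\[
\log p(s,t,x,y)-\log p(s,t,x,y+v)\le C(1+R^2)\big(|v|/\sqrt{t-s}\big)^\eta .
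\]
The same bound holds with $p(s,t,x+v,y)$ in place of $p(s,t,x,y+v)$.
\end{LEMME}
\begin{proof}
Take $m=t-\lambda(t-s)$. By Lemma \ref{COST}, $\E R''^2\le C(1+R^2)$ uniformly in $\lambda$. Also $R^2\le2R'^2+2\lambda R''^2$. We can therefore fix $\lambda$ so small that $\E[1+R'^2]\ge(1+R^2)/4$, whence $\E\ell(\theta')\ge c_*\ell(\theta)/(4C_*)$. Lemma \ref{COST} then provides $\vartheta<1$ and $R_1$ such that
\[
\E\ell(\theta'')\le\vartheta\,\ell(\theta)\qquad\text{when }R>R_1 .
\]
Let $\phi_v(\theta)$ be the difference to be bounded. For $\varrho\le1$, let $A(\varrho)$ be the supremum of $\phi_v(\theta)/\ell(\theta)$ over all $\theta$ and all $|v|\le\varrho\sqrt{t-s}$. Then $A$ is nonnegative and nondecreasing, and $A(1)\le C$.

Let $|v|\le\varrho\sqrt{t-s}$ with $\varrho\le\sqrt\lambda$. If $R\le R_1$, Lemma \ref{HOLD} and the lower bound on $p$ give $\phi_v\le C\varrho^{\gamma/2}$. If $R>R_1$, the Chapman--Kolmogorov equation reads $e^{-\phi_v(\theta)}=\E e^{-\phi_v(\theta'')}$. By Jensen's inequality,
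\[
\phi_v(\theta)\le\E\phi_v(\theta'')\le\vartheta A(\varrho/\sqrt\lambda)\,\ell(\theta).
\]
Hence $A(\varrho)\le\max\big(C\varrho^{\gamma/2},\vartheta A(\varrho/\sqrt\lambda)\big)$. By induction, $A(\lambda^{n/2})\le C\max(\lambda^{\gamma/4},\vartheta)^n$, which proves the first bound. For the second, take $m=s+\lambda(t-s)$ and exchange the roles of $\theta'$ and $\theta''$.
\end{proof}

From now on $m=(s+t)/2$.

\begin{LEMME}[Cancellation along the Bridge]\label{CANC}
$|\E S(s,m,Z)|\le C\Delta(1+R)$.
\end{LEMME}
\begin{proof}
We use $(A-B)^+\le A\log^+(A/B)$ and Lemmas \ref{COST} and \ref{LOGH}. For $|v|^2\le(t-s)/2$,
\[
\|\varpi(\cdot+v)-\varpi\|_{L^1}\le2\,\E\log^+\frac{\varpi(Z)}{\varpi(Z+v)}\le C(1+R^2)\big(|v|/\sqrt{t-s}\big)^\eta .
\]
The left-hand side never exceeds $2$, so it is at most $C(1+R)(|v|/\sqrt{t-s})^{\eta/2}$ for every $v$. Consequently,
\begin{equation}\label{MODUL}
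\int p_c(\tau,v)\|\varpi(\cdot+v)-\varpi\|_{L^1}dv\le C(1+R)\Big(\frac\tau{t-s}\Big)^{\eta/4}.
\end{equation}
Let $u\in(s,m)$ and $\tau=m-u$. We have
\[
\E F^\alpha(u,m,Z)=\tfrac12\iint\varpi(w)\,\alpha(u,z):D^2G_{\Sigma(u,m,w)}(w-z)\,dz\,dw .
\]
By \eqref{GAUSS}, replacing $\Sigma(u,m,w)$ by $\Sigma(u,m,z)$ costs at most $C\delta\tau^{\gamma/2-1}$. The new kernel has zero integral in $w$, so $\varpi(w)$ can be replaced by $\varpi(w)-\varpi(z)$. Then \eqref{MODUL} bounds the integral by $C\delta(1+R)\tau^{-1}(\tau/(t-s))^{\eta/4}$.

Next, $|F^\beta(u,m,\cdot)|\le C\tau^{-1/2}\phi$ with $\phi=p_c(\tau,\cdot)*|\beta(u,\cdot)|$. Put $\tau'=\sqrt{\tau(t-s)}$. By \eqref{MOR} and \eqref{MODUL},
\begin{align*}
\int\phi\,\varpi&\le\|p_1(\tau',\cdot)*\phi\|_\infty+\|\phi\|_\infty\|\varpi-p_1(\tau',\cdot)*\varpi\|_{L^1}\\
&\le \frac{C\mu}{\sqrt{\tau'}}+\frac{C\mu(1+R)}{\sqrt\tau}\Big(\frac{\tau'}{t-s}\Big)^{\eta/4}.
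\end{align*}
Altogether $|\E F(u,m,Z)|\le C\Delta(1+R)\tau^{-1}(\tau/(t-s))^{\eta/8}$. We conclude by integrating in $u$.
\end{proof}

\begin{LEMME}[Bisection]\label{BIS}
There is a constant $R_0$ with the following property. Let $A\ge0$, and let $\phi\ge0$ be a measurable function of $\theta$ with $\sup\phi/(1+R^2)<\infty$. Suppose that
\[
\phi(\theta)\le A(1+R)+\I_{R>R_0}\,\E[\phi(\theta')+\phi(\theta'')]\qquad\text{for all }\theta .
\]
Then $\phi\le CA(1+R^2)$.
\end{LEMME}
\begin{proof}
Define the positive operator $\mathcal P\phi(\theta)=\I_{R>R_0}\E[\phi(\theta')+\phi(\theta'')]$. Set $V=\ell-R+C_2$, with $C_2$ so large that $V\ge1+R$. The triangle inequality gives $R'+R''\ge\sqrt2R$. By Lemma \ref{COST},
\[
\E[V(\theta')+V(\theta'')]\le V(\theta)+C_2+C_1\log(2+R)-(\sqrt2-1)R .
\]
Thus, for $R_0$ large, $\mathcal PV+(1+R)/4\le V$ everywhere. It follows that
\begin{equation}\label{SUM}
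\sum_{n\ge0}\mathcal P^n(1+R)\le4V,\qquad \phi\le4AV+\mathcal P^n\phi\quad\text{for all }n .
\end{equation}
It remains to check that $\liminf_n\mathcal P^n(1+R^2)(\theta)=0$ for each fixed $\theta$.

Let $u_k=s+k2^{-n}(t-s)$, and let $(Z_k)$ be the bridge sampled at these times. Dropping the indicators gives, for $\psi\ge0$,
\[
\mathcal P^n\psi(\theta)\le\sum_{k=1}^{2^n}\E\psi(u_{k-1},u_k,Z_{k-1},Z_k).
\]
The pair $(Z_{k-1},Z_k)$ has the law
\[
p(s,u_{k-1},x,z)\,p(u_{k-1},u_k,z,z')\,p(u_k,t,z',y)\,dz\,dz'/p(\theta),
\]
with a Dirac mass as outer factor if $k=1$ or $k=2^n$. For $n\ge2$, one outer factor is bounded by $C(t-s)^{-d/2}$, and the other has mass at most $C$. So $(Z_k-Z_{k-1})/\sqrt{u_k-u_{k-1}}$ has a density bounded by $C(\theta)p_c(1,\cdot)$. Since $1+R^2\le n(1+R)+(1+R^2)\I_{R>n}$, we get
\[
\mathcal P^n(1+R^2)(\theta)\le n\,\mathcal P^n(1+R)(\theta)+C(\theta)2^ne^{-cn^2}.
\]
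The series in \eqref{SUM} converges, so the lower limit of the right-hand side is $0$.
\end{proof}

\begin{proof}[Proof of \eqref{LOG}]
Let $L=\log(p/p_\eps)$ and $\psi=L+S$. By Proposition \ref{KNOWN}, $|\psi|\le C(1+R^2)$. The Chapman--Kolmogorov equation for $p_\eps$ reads $e^{-L(\theta)}=\E e^{-L(\theta')-L(\theta'')}$. By Jensen's inequality, $L(\theta)\le\E[L(\theta')+L(\theta'')]$, that is,
\[
\psi(\theta)\le\E[\psi(\theta')+\psi(\theta'')]-\E S(s,m,Z)+\int_s^mF(u,t,y)du .
\]
By Lemma \ref{CANC} and \eqref{CTRF}, the last two terms are at most $C\Delta(1+R)$. In view of \eqref{DIAG}, Lemma \ref{BIS} applies to $\psi^+$ with $A=C\Delta$. Hence $\psi\le C\Delta(1+R^2)$. The same argument with the bridges of $p_\eps$ bounds $-\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{STAB}]
Since $|p_\eps-p|\le\max(p,p_\eps)|\log(p_\eps/p)|$, Theorem \ref{MAIN} gives
\[
\mathcal E'\le C\mathcal E\le C(\Delta+\|S\|_\infty).
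\]

(a) We have $\delta\le C\Di$. As $\mathfrak b$ is nonincreasing, \eqref{ELEM} gives $\mu\le C\sup_{\tau\le T}\sqrt\tau\,\mathfrak b(\tau)\le C\omega_q(\Db)$. By \eqref{ELEM} and \eqref{CTRF}, $|S^\alpha|\le C\mathcal M_\sigma$ and $|S^\beta|\le C\omega_q(\Db)$. In the scalar homogeneous case, the heat equation gives
\[
S^\alpha(s,t,y)=\frac{G_{(t-s)a(y)}*\alpha(y)-\alpha(y)}{a(y)}=O(\delta).
\]

(b) By Proposition \ref{KNOWN} and \eqref{GAUSS}, $|p(s,t,x,y)-G_{\Sigma(s,t,x)}(y-x)|\le C(t-s)^{\gamma/2}p_c$, and similarly for $p_\eps$. Integrating $p_\eps-p$ against $(y-x)(y-x)^*$ in $y$, we find
\[
\Big|\frac1{t-s}\int_s^t\alpha(u,x)du\Big|\le C\mathcal E'+C(t-s)^{\gamma/2}.
\]
Lebesgue's differentiation theorem, applied for $x$ in a countable dense set, yields $\delta\le C\mathcal E'$. Finally, \eqref{ADD} with $x=y$ gives $\|S\|_\infty\le C(\mathcal E'+\Delta)\le C(\mathcal E'+\mu)$.
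\end{proof}

\subsection{Optimality: Proof of Theorem \ref{OPT}}
By \eqref{ADD}, it is enough to compute $S(0,1,\cdot)$. Write $\tau=1-u$, and take $\sigma_\eps=(I+\alpha)^{1/2}$. The first two examples are in the spirit of the constructions of Fabes and Kenig \cite{FK} and of Gilbarg and Serrin \cite{GS}.

(i) Let $n=\lfloor\log_2(1/r)\rfloor$. Set $\alpha(u,z)=r\cos(2^kz_1)e_1e_1^*$ when $\tau\in(4^{-k},4^{1-k}]$ for some $k\in\{1,\dots,n\}$, and $\alpha=0$ otherwise. This function is $1$-Lipschitz in $z$. On the $k$-th interval,
\[
F(u,1,y)=-\tfrac r2\,4^ke^{-4^k\tau/2}\cos(2^ky_1).
\]
Therefore
\[
S(0,1,y)=-r\,(e^{-1/2}-e^{-2})\sum_{k=1}^n\cos(2^ky_1).
\]
The sum equals $n$ at $y_1=0$. Its $L^1$ norm on $[0,2\pi]$ is at least $c\sqrt n$, because the $L^1$ and $L^2$ norms of lacunary sums are comparable \cite[Chapter V, \S8]{Zyg}. The remainder in \eqref{ADD} is $O(r)p_c$, so both bounds follow for small $r$.

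(ii) Let $\alpha(z)=(r\wedge|z|)(zz^*/|z|^2-I/d)$. This function is Lipschitz uniformly in $r$ and has trace zero. Hence
\[
F(u,1,0)=\frac{d-1}{2d}\int(r\wedge|z|)\frac{|z|^2}{\tau^2}p_1(\tau,z)dz .
\]
This is nonnegative, and at least $cr/\tau$ for $\tau\ge r^2$. So $S(0,1,0)\ge cr\log(1/r)$.

(iii) For $\varrho>0$ and $\varrho^2\le\tau_0<\tau_1\le1$, let
\[
\beta(u,z)=-\frac{\varrho}{\sqrt\tau}\,\frac z{|z|}\,\I_{|z|^2\le\tau}\,\I_{\tau_0\le\tau\le\tau_1}.
\]
Then $|\beta|\le1$ and $\|\beta(u,\cdot)\|_{L^q}\le C\varrho\,\tau^{(d/q-1)/2}\I_{\tau_0\le\tau\le\tau_1}$. In particular $\mu\le C\varrho$. By scaling, $S(0,1,0)=c_d\,\varrho\log(\tau_1/\tau_0)$ with $c_d>0$. Thus there is a constant $L_0$ such that
\[
(p_\eps-p)(0,1,0,0)\ge c\varrho\log(\tau_1/\tau_0)\qquad\text{when }\tau_1/\tau_0\ge L_0 .
\]
We choose $(\varrho,\tau_0,\tau_1)=(r,1/L_0,1)$ if $q>d$, $(r,r^2,1)$ if $q=d$, and $(r^{q/d},r^{2q/d},L_0r^{2q/d})$ if $q<d$. In each case $\Db\le Cr$. \qed

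\subsection{Stability for Markov Chains: Proof of Theorem \ref{MC}}
We use the notation of Section \ref{SEC22} and assume \A{I$_M$}. The Gaussian case is treated at the end. Put $\zeta=\min(1/2,(M-d-2)/4)$ and
\[
\chi_n=\chi(n,\cdot),\qquad \chi_n^*(w)=\big((1+|w|/\sqrt n)^{-1}+n^{-\zeta}\big)\chi_n(w).
\]
The gain in $\chi_n^*$ is what will absorb the H\"older increments of $\sigma$ without any loss of decay.

As in \cite{KKM}, we distinguish $|w|\le\sqrt{k+l}$, where one of $k,l$ is at least $(k+l)/2$, from $|w|>\sqrt{k+l}$, where one of $|v|,|w-v|$ is at least $|w|/2$. This gives
\begin{equation}\label{3P}
\min\big(\chi_k(v),\chi_l(w-v)\big)\le C\chi_{k+l}(w).
\end{equation}
When $k$ is comparable to $n$, we have $\sup_{|v|\ge|w|/3}\chi_k^*(v)\le C\chi_n^*(w)$. Hence $\chi_k^**\chi_l^*\le C\chi^*_{k+l}$ for comparable $k,l$.

All matrices $\sigma,\sigma'$ below satisfy \A{A2}. From \A{I$_M$},
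\begin{equation}\label{STEP}
f_\sigma+|Df_\sigma|\le C\chi_1,\qquad |f_\sigma-f_{\sigma'}|\le C|\sigma-\sigma'|\chi_1 .
\end{equation}
For the second bound, differentiate along the segment $[\sigma,\sigma']$ when $|\sigma-\sigma'|$ is small, and use the first bound otherwise.

\subsubsection{Controls on the frozen densities}
The next proof combines Doeblin's splitting, the score identity behind Stam's inequality, and the truncation used for large deviations of sums \cite{Nag}.

\begin{LEMME}[Local Bounds]\label{LOC}
If $g$ is a convolution of $n$ densities of the form $f_\sigma$, then $|D^lg|\le Cn^{-l/2}\chi^*_n$ for $0\le l\le n\wedge3$.
\end{LEMME}
\begin{proof}
The case $n=1$ is \eqref{STEP}. Let $n\ge2$.

\emph{Step 1: global bounds.} Since $f$ is continuous, $f=\lambda\psi+(1-\lambda)f'$, where $\lambda\in(0,1)$, $\psi$ and $f'$ are probability densities, and $\psi$ is the square of a smooth compactly supported function. Thus $g$ is a mixture of convolutions in which the number $j$ of factors of type $\psi$ is binomial with parameters $(n,\lambda)$.

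Consider a sum of $j\ge1$ independent variables with densities $\psi_\sigma$. The logarithmic gradient of its density is the conditional expectation, given the sum, of the average of the $j$ individual logarithmic gradients. These are independent and centered, with bounded variances. So the gradient of the density has $L^1$ norm at most $Cj^{-1/2}$, and further convolutions do not increase this norm. For $j=0$ we use $\|Df'\|_{L^1}<\infty$. Therefore
\[
\|Dg\|_{L^1}\le C\,\E(1+j)^{-1/2}\le Cn^{-1/2}.
\]
If $n\ge d$, splitting the factors into $d$ blocks of comparable sizes gives
\[
\|g\|_\infty\le\|\partial_1\cdots\partial_dg\|_{L^1}\le Cn^{-d/2}.
\]
For $n<d$ this bound is trivial. Write $g=g_1*g_2$, where $g_1,g_2$ correspond to the two halves of the factors. Then also $\|Dg\|_\infty\le\|g_1\|_\infty\|Dg_2\|_{L^1}\le Cn^{-(d+1)/2}$. This settles the cases $l\le1$ for $|w|\le\sqrt n$.

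\emph{Step 2: $l=0$ and $|w|>\sqrt n$.} Let $L=\lceil(M+1)/2\rceil$ and $\varrho=|w|/(4L)$. The value $g(w)$ is an integral over $n$ steps with sum $w$. The part where some step exceeds $\varrho$ in modulus is at most $Cn|w|^{-M}\le Cn^{-\zeta}\chi_n(w)$.

On the remaining part, one of the two half sums has modulus at least $2L\varrho$, and we bound the density of the other by $Cn^{-d/2}$. A walk with steps at most $\varrho$ which reaches distance $2L\varrho$ must complete $L$ successive displacements of size at least $\varrho$. By Kolmogorov's maximal inequality and the strong Markov property, this has probability at most $(Cn/\varrho^2)^L$. So this part is at most $Cn^{-d/2}(\sqrt n/|w|)^{M+1}$, and $g(w)\le C\chi_n^*(w)$.

\emph{Step 3: derivatives.} Let $|w|>\sqrt n$. Take a smooth cutoff $\varphi$, equal to $0$ on $\{|v|\le|w|/3\}$ and to $1$ on $\{|v|\ge2|w|/3\}$, with $|D\varphi|\le C/|w|$. Then
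\[
Dg(w)=(\varphi g_1)*Dg_2(w)+D\big((1-\varphi)g_1\big)*g_2(w).
\]
In each term, the factor which is not differentiated is evaluated at points of modulus at least $|w|/3$. The other factor has $L^1$ norm at most $Cn^{-1/2}$. This proves the case $l=1$. For $l=2,3$, split the factors into $l$ blocks of comparable sizes and differentiate each block once.
\end{proof}

\begin{LEMME}[Taylor Expansion]\label{TAY}
Suppose that $|D^lg|\le An^{-l/2}\chi_n^*$ for $l\le3$. Let $|\nu|\le B\chi_1$, with $\int\nu=0$ and $\int v\,\nu(v)dv=0$. Set $V_\nu=\int vv^*\nu(v)dv$. Then
\[
|\nu*g-\tfrac12V_\nu:D^2g|\le CABn^{-1-\zeta}\chi_n,\qquad |\nu*g|\le CABn^{-1}\chi_n^* .
\]
\end{LEMME}
\begin{proof}
Since $2+2\zeta\le3$, the remainder of the second order expansion of $g(w-v)$ at $w$ is at most
\[
CA(|v|/\sqrt n)^{2+2\zeta}\chi_n(w)+CA\I_{|v|>\sqrt n}\,\chi_n(w-v).
\]
We integrate this against $B\chi_1(v)$. For the first term, note that $2+2\zeta<M-d$. For the second, use $\chi_1(v)\le Cn^{-(M-d)/2}\chi_n(v)$ when $|v|>\sqrt n$, together with $\chi_n*\chi_n\le C\chi_n$. This gives the first bound. The second follows since $|V_\nu|\le CB$.
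\end{proof}

Let $g,g'$ be two convolutions of $n$ densities $f_\sigma$ whose matrices differ by at most $\Di$, factor by factor. Then
\begin{equation}\label{DIFFG}
|D^l(g'-g)|\le C\Di\,n^{-l/2}\chi_n^*\qquad\text{if }l=0,\text{ or if }l\le3\text{ and }n\ge7 .
\end{equation}
For $n<7$ this follows from \eqref{STEP}. For $n\ge7$, write $g'-g$ as a telescoping sum of $n$ terms $(f_{\sigma'}-f_\sigma)*g_1*g_2$, where $g_1,g_2$ have at least three, and about $n/2$, factors. Apply Lemma \ref{TAY} to $(f_{\sigma'}-f_\sigma)*g_1$ and Lemma \ref{LOC} to $D^lg_2$.

\subsubsection{Controls on the parametrix kernels}
Set $\varsigma(w)=1\wedge|\sqrt hw|^\gamma$ and
\[
\mathcal K_n=\big(n^{-1}t_n^{\gamma/2}+n^{-1-\zeta}\varsigma\big)\chi_n,\qquad
\lambda_n=n^{-1}\min\big(\Di,\Dg t_n^{\gamma/2}\big)+\Di n^{-1-\zeta}.
\]

\begin{LEMME}[The Kernels and their Difference]\label{KER}
With $n=j-k$ and $w=y-z$,
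\begin{gather*}
(|H^h|+|H_\eps^h|)(k,j,z,y)\le C\mathcal K_n(w),\\
|H^h_\eps-H^h|(k,j,z,y)\le C\big(\lambda_n+\sqrt{h/n}\,|\beta(t_k,\sqrt hz)|\big)\chi_n(w).
\end{gather*}
\end{LEMME}
\begin{proof}
We use \eqref{HH}. We have $|\nu|\le C\varsigma(w)\chi_1$, and the moments of order $0$ and $1$ of $\nu$ vanish. For $n<8$, both bounds follow directly from \eqref{STEP} and \eqref{3P}. Let $n\ge8$, and note that
\begin{equation}\label{ABS}
\varsigma\,(1+|w|/\sqrt n)^{-1}\le t_n^{\gamma/2},\qquad\text{so that}\qquad n^{-1}\varsigma\chi_n^*\le\mathcal K_n .
\end{equation}
By Lemmas \ref{LOC} and \ref{TAY}, $|\nu*g(w)|\le C\mathcal K_n(w)$. Also $|\bar g(w-v_k(z))-\bar g(w)|\le C\sqrt{h/n}\,\chi_n(w)$, and $\sqrt{h/n}=n^{-1}t_n^{1/2}$. This proves the first bound.

Write $v,v_\eps$ for the two rescaled drifts at $(k,z)$. Then $H_\eps^h-H^h$ equals
\begin{multline*}
\big[\bar g_\eps(w-v_\eps)-\bar g_\eps(w-v)\big]+\big[(\bar g_\eps-\bar g)(w-v)-(\bar g_\eps-\bar g)(w)\big]\\
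+\nu_\eps*(g_\eps-g)(w)+(\nu_\eps-\nu)*g(w).
\end{multline*}
By Lemma \ref{LOC}, the first term is at most $C\sqrt{h/n}\,|\beta(t_k,\sqrt hz)|\chi_n(w)$. By \eqref{DIFFG}, Lemma \ref{TAY} and \eqref{ABS}, the second and third terms are at most $C\Di\mathcal K_n(w)\le C\lambda_n\chi_n(w)$.

For the last term, \eqref{STEP} gives $|\nu_\eps-\nu|\le C\Di\chi_1$. Let $V_\xi$ be the covariance of $\xi_1$. The matrix $V_{\nu_\eps-\nu}$ is the increment of $\sigma_\eps V_\xi\sigma_\eps^*-\sigma V_\xi\sigma^*$ between $\sqrt hy$ and $\sqrt hz$. Hence $|V_{\nu_\eps-\nu}|\le C\min(\Di,\Dg\varsigma(w))$. The first bound of Lemma \ref{TAY} and \eqref{ABS} show that this term is at most $C\lambda_n\chi_n(w)$.
\end{proof}

The ratios $\mathcal K_n/\chi_n$ have a bounded sum, but this sum is not small in short time. We therefore iterate in two stages.

\begin{LEMME}[Iteration]\label{ITER}
Let $n_0\le N$, and let $U_1,\dots,U_{n_0}\ge0$ satisfy $U_n\le A\chi_n+C\sum_{k<n}U_{n-k}*\mathcal K_k$. Then $U_n\le CA\chi_n$.
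\end{LEMME}
\begin{proof}
We have $\|\mathcal K_k\|_{L^1}\le C\kappa_k$, where $\kappa_k=ht_k^{\gamma/2-1}$. Moreover
\[
\sum_k\kappa_ke^{-\lambda t_k}\le\int_0^\infty u^{\gamma/2-1}e^{-\lambda u}du,
\]
which is small for large $\lambda$, uniformly in $h$. Multiplying by $e^{-\lambda t_n}$, we see that any nonnegative sequence with $u_n\le A+C\sum_{k<n}\kappa_ku_{n-k}$ satisfies $u_n\le CA$.

This applies first to the $L^1$ norms, and gives $\|U_n\|_{L^1}\le CA$. Next let $u_n=\sup U_n/\chi_n$. Since $\mathcal K_k\le(\kappa_k+k^{-1-\zeta})\chi_k$, inequality \eqref{3P} gives
\[
U_{n-k}*\mathcal K_k\le C\Big(u_{n-k}\|\mathcal K_k\|_{L^1}+(\kappa_k+k^{-1-\zeta})\|U_{n-k}\|_{L^1}\Big)\chi_n .
\]
Summing over $k$, we obtain $u_n\le CA+C\sum_{k<n}\kappa_ku_{n-k}$. Hence $u_n\le CA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MC}]
Fix $i$ and $x$, in the rescaled variables. By \eqref{PARH} and Lemmas \ref{LOC}, \ref{KER} and \ref{ITER}, $P(i,i+n,x,y)\le C\chi_n(y-x)$. Put
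\[
U_n(w)=|P_\eps-P|(i,i+n,x,x+w).
\]
Subtract the two identities \eqref{PARH}, and use \eqref{DIFFG} and Lemma \ref{KER}. With $w=y-x$,
\begin{align*}
U_n(w)\le{}&C\Big(\sum_{l\le n}\lambda_l+\sqrt h\,|\beta(t_i,\sqrt hx)|\Big)\chi_n(w)+C\sum_{k<n}U_{n-k}*\mathcal K_k(w)\\
&+C\sum_{0<k<n}ht_{n-k}^{-1/2}\int\chi_k(z-x)\,|\beta(t_{i+k},\sqrt hz)|\,\chi_{n-k}(y-z)dz .
\end{align*}
By \eqref{3P} and H\"older's inequality, the last integral is at most $C(\mathfrak b(t_k)+\mathfrak b(t_{n-k}))\chi_n(w)$. Both $\mathfrak b$ and $\tau\mapsto\tau^{-1/2}$ are nonincreasing. The rearrangement inequality and \eqref{ELEM} thus bound the last line by
\[
C\chi_n(w)\sum_{0<k<n}ht_k^{-1/2}\mathfrak b(t_k)\le C\omega_q(\Db)\chi_n(w).
\]
Finally, $\sum_{l\le n}\lambda_l\le C\Di\log(e+n)$, and \eqref{ELEM} also gives $\sum_{l\le n}\lambda_l\le C\mathcal M_\sigma$. Lemma \ref{ITER} with $n_0=j-i$ proves the theorem under \A{I$_M$}.

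Under \A{I$_G$}, take $\zeta=1/2$ and replace $\chi_n,\chi_n^*$ by $p_c(n,\cdot)$, allowing $c$ to decrease finitely many times. Then \eqref{STEP}, Lemma \ref{LOC} and \eqref{DIFFG} follow from \eqref{GAUSS}. Lemma \ref{TAY} follows from Taylor's formula and the inequality
\[
p_c(n,w-\lambda v)\le Ce^{c|v|^2/4}p_{c/4}(n,w),\qquad\lambda\in[0,1].
\]
Since $\varsigma\,p_c(n,\cdot)\le Ct_n^{\gamma/2}p_{c/2}(n,\cdot)$, Lemma \ref{KER} holds with $\mathcal K_n=n^{-1}t_n^{\gamma/2}p_c(n,\cdot)$. Lemma \ref{ITER} then follows from the semigroup property, with no change of $c$. In the drift term, \eqref{SPLIT} replaces \eqref{3P}. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BK} I. Bitter and V. Konakov, $L_1$ and $L_\infty$ stability of transition densities of perturbed diffusions. arXiv:2104.00407.
\bibitem{BRS} V.I. Bogachev, M. R\"ockner and S.V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations. \emph{J. Funct. Anal.} 271 (2016) 1262--1300.
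\bibitem{FK} E.B. Fabes and C.E. Kenig, Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.} 48 (1981) 845--856.
\bibitem{GS} D. Gilbarg and J. Serrin, On isolated singularities of solutions of second order elliptic differential equations. \emph{J. Analyse Math.} 4 (1955/56) 309--340.
\bibitem{HRW} X. Huang, P. Ren and F.-Y. Wang, Probability distance estimates between diffusion processes and applications to singular McKean--Vlasov SDEs. arXiv:2304.07562.
\bibitem{KKM} V. Konakov, A. Kozhina and S. Menozzi, Stability of densities for perturbed diffusions and Markov chains. \emph{ESAIM Probab. Stat.} 21 (2017) 88--112. arXiv:1506.08758.
\bibitem{KKuM} V. Konakov, D. Kucher and E. Mammen, Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.
\bibitem{KM} V. Konakov and E. Mammen, Local limit theorems for transition densities of Markov chains converging to diffusions. \emph{Probab. Theory Related Fields} 117 (2000) 551--587.
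\bibitem{KMe} V. Konakov and S. Menozzi, Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. arXiv:1604.00771.
\bibitem{Koz} A. Kozhina, Stability of densities for perturbed degenerate diffusions. arXiv:1602.04770.
\bibitem{LZ} J. Long and Z. Zhao, Optimal weighted $L^2$ Hessian estimates for parabolic equations under general diffusion marginals. arXiv:2608.16119.
\bibitem{MS} H.P. McKean and I.M. Singer, Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.} 1 (1967) 43--69.
\bibitem{MPZ} S. Menozzi, A. Pesce and X. Zhang, Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272 (2021) 330--369.
\bibitem{Nag} S.V. Nagaev, Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979) 745--789.
\bibitem{Sheu} S.-J. Sheu, Some estimates of the transition density of a nondegenerate diffusion Markov process. \emph{Ann. Probab.} 19 (1991) 538--561.
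\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd edition. Cambridge University Press (1959).
\end{thebibliography}
\end{document}
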